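\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\PG}{\mathrm{PG}}

\title[Plane curves with many outer Galois points]{Plane curves with many outer Galois points in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be an irreducible, possibly singular, plane curve of degree $d\geq 4$ over an algebraically closed field of characteristic $p>0$. A point off $\cC$ is an \emph{outer Galois point} if the projection from it is a Galois covering. Assuming that the number $\delta'(\cC)$ of such points is finite, we prove that $\delta'(\cC)\leq (d-1)^4-(d-1)^3+(d-1)^2$, with equality only for the Hermitian curve. If $d$ exceeds an absolute constant, every other curve satisfies $\delta'(\cC)\leq d(d-1)/2$, with equality only for the Ballico--Hefez curve.
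\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$. In this paper, $\cC$ is an irreducible, possibly singular, curve of degree $d\geq 4$ in the projective plane $\PG(2,K)$. The projection $\pi_P$ from a point $P$ makes the function field $K(\cC)$ a finite extension of a rational function field. Following Yoshihara \cite{MY,Y}, $P$ is a \emph{Galois point} if this extension is Galois. It is \emph{inner} if it is a non-singular point of $\cC$, and \emph{outer} if it does not lie on $\cC$. The numbers $\delta(\cC)$ and $\delta'(\cC)$ of inner and outer Galois points are projective invariants, and a basic problem of the theory is to find how large they can be; see the survey \cite{Fsurvey}. The curves with infinitely many Galois points are classified \cite{FH,Finf}, so the problem concerns the finite case.

Non-singular curves in characteristic zero satisfy $\delta(\cC)\leq 4$ and $\delta'(\cC)\leq 3$; see \cite{MY,Y}. In characteristic $p$ both numbers are unbounded. Let $q$ be a power of $p$. Homma \cite{Homma} showed that the \emph{Hermitian curve}
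$$X^{q+1}+Y^{q+1}+Z^{q+1}=0$$
has $q^3+1$ inner and $q^4-q^3+q^2$ outer Galois points. Fukasawa \cite{FBH} showed that the \emph{Ballico--Hefez curve} \cite{BH}, that is, the rational curve
$$(s:t)\mapsto \big(s^{q+1}:(s+t)^{q+1}:t^{q+1}\big),$$
has $q+1$ inner and $q(q+1)/2$ outer Galois points. We use these two names up to projective equivalence.

For inner Galois points the problem was solved by Fukasawa \cite{Fherm,Fbounds}: a finite $\delta(\cC)$ is at most $(d-1)^3+1$, and only the Hermitian curve attains this value. For outer Galois points, the answer is known when $\cC$ is non-singular \cite{Fsmooth}. For singular curves there are partial bounds in characteristic zero \cite{Fzero}, classifications under hypotheses on the Galois groups \cite{FS}, and several families of examples, see for instance \cite{BF,Ffamily}. To our knowledge, the maximum of $\delta'(\cC)$ over all curves in characteristic $p$ has remained open.

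Here we show that, whenever $\delta'(\cC)$ is finite,
\begin{equation}\label{first}
\delta'(\cC)\leq (d-1)^4-(d-1)^3+(d-1)^2,
\end{equation}
and that equality characterizes the Hermitian curve. We also find the next extremal curve. There is an absolute constant $d_0$ such that, for $d\geq d_0$, every non-Hermitian curve with finite $\delta'(\cC)$ satisfies
\begin{equation}\label{second}
\delta'(\cC)\leq \frac{d(d-1)}{2},
\end{equation}
and equality characterizes the Ballico--Hefez curve; see Corollary \ref{main}. The constant $d_0$ is effective, but we do not determine its least value. Some restriction on $d$ is needed in \eqref{second}, as the Klein quartic has $7$ outer Galois points when $p=2$.

As in \cite{Fbounds}, we regard the lines along which a Galois projection ramifies as points of the dual curve. Such a line carries at most one inner Galois point, but it may carry $(d-1)^2$ outer ones. Most of our work goes into controlling this number, by means of the ramification of large solvable automorphism groups fixing a point.

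\section{Background and Preliminary Results}

For curves and their ramification we refer to \cite{HKT} and \cite{Serre}. Let $\varphi:\cX\to\cC$ be the normalization, $g$ the genus of $\cX$, and
$$B=2g-2+2d.$$
This is the degree of the different of any separable projection $\pi_P$ with $P\notin\cC$. Note that $3d/2\leq B\leq d(d-1)$.

For a line $\ell$, let $D_\ell$ be the divisor cut out by $\ell$ on $\cX$, and $\Omega_\ell$ its support. For $R\in\cX$, the lines through $\varphi(R)$ have two possible multiplicities $j_1<j_2$ at $R$, and $j_2$ is attained only by the tangent line $T_R$. We call $R$ a \emph{cusp} if $j_1\geq 2$. The curve is \emph{strange} if some projection $\pi_A$ is inseparable. In that case $A$ is unique, and it lies on $T_R$ whenever $R$ is not a cusp.

The genus formula reads
\begin{equation}\label{genus}
(d-1)(d-2)-2g=\sum \mu(\mu-1),
\end{equation}
where $\mu$ runs over the multiplicities of the singular points, infinitely near ones included.

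\begin{rem}\label{branches}
Suppose that some branches of a plane curve at one point have total multiplicity $\mu$, and that a line meets each of them with $r$ times its multiplicity. These branches keep their multiplicities at $\lfloor r\rfloor$ consecutive points along the line. Hence they contribute at least $\lfloor r\rfloor\mu(\mu-1)$ to the sum in \eqref{genus}. The contributions of disjoint sets of branches may be added.
\end{rem}

Let $S\leq\aut(\cX)$ be a finite group fixing $R$, and $t$ a local parameter at $R$. The value of $\sigma(t)/t$ at $R$ defines a character $\theta_R$ of $S$. Its kernel is the unique Sylow $p$-subgroup $U$, and $S=U\rtimes Z$ with $Z$ cyclic. The \emph{level} of a non-trivial $u\in U$ is $v_R(u(t)-t)-1$. The ramification group $U_k$ consists of the identity and the elements of level at least $k$. We need the following standard facts; see \cite[Chapter IV]{Serre}.
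\begin{itemize}
\item[(R1)] The levels occurring in $U$ are prime to $p$ and pairwise congruent modulo $p$.
\item[(R2)] $U_k/U_{k+1}$ embeds in $(K,+)$ so that conjugation by $\sigma\in S$ becomes multiplication by $\theta_R(\sigma)^k$. In particular, $U_k/U_{k+1}$ is central in $U/U_{k+1}$. Also, any $Z'\leq Z$ acts semiregularly on the non-trivial elements of any $Z'$-invariant section of $U/U_2$.
\item[(R3)] If $u$ has level $k$, then $v_R(u(f)-f)\geq v_R(f)+k$, with equality when $p\nmid v_R(f)$.
\end{itemize}
Let $\Phi(S)$ be the degree of the part of the different of $\cX\to\cX/S$ lying outside $R$. It is the sum, over the non-trivial elements of $S$, of their numbers of fixed points other than $R$, counted with multiplicity. The Hurwitz formula for $U$ takes the form
\begin{equation}\label{hurwitz}
2g=2|U|\,g(\cX/U)+\sum_{k\geq 2}(|U_k|-1)+\Phi(U),
\end{equation}
and each $U$-orbit $o\neq\{R\}$ contributes at least $2(|U|-|o|)$ to $\Phi(U)$.

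\begin{definition}
$U$ is a \emph{Harbater--Katz--Gabber group}, briefly an \emph{HKG group}, if $\cX/U$ is rational and $U$ is semiregular on $\cX\setminus\{R\}$.
\end{definition}

If $U$ is an HKG group, then $\cX$ has $p$-rank zero by the Deuring--Shafarevich formula. Otherwise \eqref{hurwitz} gives
\begin{equation}\label{nonhkg}
2g\geq |U|+|U_2|-1.
\end{equation}
The next lemma is a form of an estimate of Stichtenoth \cite{St}.

\begin{lemma}\label{square}
Suppose that $U_2\neq 1$, and let $i$ be the least level occurring in $U_2$. Then $|U/U_2|\leq (i-1)^2$. If $D_\ell=dR$ for some line $\ell$, then $i\leq d$.
\end{lemma}

\begin{proof}
Put $Q=|U/U_2|$. Let $\chi$ be an irreducible character of $U/U_{i+1}$ which is non-trivial on the central subgroup $U_2/U_{i+1}$. Then $\chi(1)^2\leq Q$. The Swan conductor of $\chi$ is $\chi(1)(1+(i-1)/Q)$, and it is an integer by Artin's theorem \cite[Chapter VI]{Serre}. Hence $Q\leq\chi(1)(i-1)\leq\sqrt{Q}\,(i-1)$.

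If $D_\ell=dR$, take $\ell$ as the line at infinity. An element $u$ of level $i$ moves one of the affine coordinates, say $f$. The non-zero function $u(f)-f$ has no pole outside $R$, so $0\geq v_R(u(f)-f)\geq i-d$ by (R3).
\end{proof}

We shall use three known results on plane curves.

\begin{theorem}[Yoshihara, Homma, Fukasawa; {\cite[Theorem 3]{Fsmooth}}]\label{smooth}
If $\cC$ is the Hermitian curve, equality holds in \eqref{first}. Any other non-singular $\cC$ has $\delta'(\cC)\leq 7$.
\end{theorem}

\begin{theorem}[Kaji {\cite[Theorem 4.1, Corollary 4.4]{Kaji}}]\label{kaji}
If $\cC$ has no cusp, then the dual curve $\cC^*$ has geometric genus $g$. In particular, for $g\geq 2$ the Gauss map $\gamma:\cX\to\cC^*$, $R\mapsto T_R$, is purely inseparable.
\end{theorem}

We also recall that a separable Gauss map is birational, by biduality.

\begin{definition}
$\cC$ is \emph{linearly normal} if the complete linear series $|D_\ell|$ has dimension $2$.
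\end{definition}

\begin{theorem}[Castelnuovo's bound; see {\cite[Section 2]{Ra}} for $p>0$]\label{castelnuovo}
If $\cC$ is not linearly normal, then $g\leq (d-2)^2/4$, that is, $B\leq d^2/2$.
\end{theorem}

\begin{definition}
A \emph{perspectivity} with center $P$ is a projectivity preserving each line through $P$. If it is non-trivial, it fixes pointwise a unique line, its \emph{axis}, and any other invariant line passes through $P$. It is an \emph{elation} if $P$ lies on the axis, and a \emph{homology} otherwise. Elations have order $p$, and homologies of finite order have order prime to $p$.
\end{definition}

\section{Outer Galois points on a ramified line}

From now on, $\Delta$ is the set of outer Galois points of $\cC$, and $N=|\Delta|$ is finite. For $P\in\Delta$, let $G_P\leq\aut(\cX)$ be the Galois group of $\pi_P$; it has order $d$. Two distinct projections generate $K(\cC)$, so
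$$G_P\cap G_{P'}=1\qquad\text{for } P\neq P'.$$
If $\cC$ is linearly normal, then $G_P$ consists of perspectivities with center $P$.

If a line $\ell$ contains some $P\in\Delta$, then $\Omega_\ell$ is a $G_P$-orbit. Hence all its points have the same multiplicity $e$ in $D_\ell$, and $d=em$ with $m=|\Omega_\ell|$. We call such a line \emph{ramified} if $e\geq2$. A ramified line is \emph{wild} if $p\mid e$, and \emph{tame} otherwise. We write $n=n_\ell=|\Delta\cap\ell|$ and $e=e_pe'$, where $e_p$ is a power of $p$ and $p\nmid e'$. The purpose of this section is to bound $n$.

\begin{rem}\label{count}
Fix $R\in\cX$, and let $I_P$ be its stabilizer in $G_P$. The groups $I_P$ generate a finite group. Indeed, for $g\geq1$ the stabilizer of $R$ in $\aut(\cX)$ is finite, and for $g=0$ finitely many affine maps of finite order generate a finite group, as $p>0$.

Let $\Sigma\subseteq\Delta$ be a set of points with $|I_P|=e\geq2$, and let $U$ be the Sylow $p$-subgroup of $\langle I_P\mid P\in\Sigma\rangle$. If $p\mid e$, then $|\Sigma|(e_p-1)\leq|U|-1$. If $p\nmid e$, fix a primitive $e$-th root of unity $\zeta$, and let $\sigma_P$ be the generator of $I_P$ with $\theta_R(\sigma_P)=\zeta$. For fixed $P'\in\Sigma$, the elements $\sigma_P\sigma_{P'}^{-1}$ lie in $U$ and are distinct. In both cases $|\Sigma|\leq|U|$.
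\end{rem}

For local computations at $R$ we use affine coordinates $\xi,\eta$ with origin $A=\varphi(R)$. The projection from a point off the line $\eta=0$ is given by
\begin{equation}\label{fab}
f=\frac{\xi+a\eta}{1+b\eta}
\end{equation}
for a unique pair $(a,b)\in K^2$, and $a=0$ exactly when the point lies on the line $\xi=0$.

\begin{lemma}\label{levels}
Let $P,P'\in\Delta$ be distinct, with $|I_P|=|I_{P'}|=e\geq2$ and $p\nmid e$. Put $u=\sigma_P\sigma_{P'}^{-1}$.
\begin{itemize}
\item[\rm(i)] If $P,P'\in T_R$, then $u$ has level $j_1$.
\item[\rm(ii)] If $P,P'\notin T_R$, there is an integer $\kappa\geq j_2$, independent of $P'$, such that $u$ has level $\kappa$ if $A,P,P'$ are collinear, and level $\kappa-e$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the coordinates so that $\pi_P$ is given by $\xi$ and, in (ii), so that $T_R$ is the line $\eta=0$. Let $f$ as in \eqref{fab} give $\pi_{P'}$. Then $v_R(f)=e$, $(a,b)\neq(0,0)$, and
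$$u(f)-f=\sigma_P(f)-f=\frac{(\sigma_P(\eta)-\eta)(a-b\xi)}{(1+b\eta)(1+b\sigma_P(\eta))}.$$
Put $\kappa=v_R(\sigma_P(\eta)-\eta)$. By (R3), the level of $u$ is $\kappa$ if $a=0$, and $\kappa-e$ if $a\neq0$. In (i) we have $a=0$, and $\kappa=j_1$ because $v_R(\eta)=j_1<e$. In (ii) we have $\kappa\geq v_R(\eta)=j_2$.
\end{proof}

\begin{lemma}\label{wild}
Let $\ell$ be wild, and let $R\in\Omega_\ell$ not be a cusp. The different exponent of $\pi_P$ at $R$ equals $e$ for all points $P\in\ell\setminus\{A\}$ but one, for which it is larger (or $\pi_P$ is inseparable). If it equals $e$ for some $P\in\Delta\cap\ell$, then $p=e=2$ and the generator of $I_P$ has level $1$. In particular, $n=1$ unless $p=e=2$.
\end{lemma}

\begin{proof}
Let $\ell$ be the line $\xi=0$, so that $\eta$ is a local parameter. The derivative of $\xi/(1+b\eta)$ with respect to $\eta$ is a unit times $\xi'(1+b\eta)-b\xi$. As $p\mid e$, we have $v_R(\xi')\geq e=v_R(\xi)$, and the first claim follows.

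For $P\in\Delta\cap\ell$ the exponent is $e-1+\sum_{k\geq1}(|V_k|-1)$, where $V$ is the Sylow $p$-subgroup of $I_P$. It equals $e$ only if $|V|=2$ and $V_2=1$. Then $I_P=V$ by (R2).
\end{proof}

In the next three results, $\ell$ is a ramified line, $R\in\Omega_\ell$, and $U$ is the group of Remark \ref{count} for $\Sigma=\Delta\cap\ell$.

\begin{lemma}\label{cuspline}
If $R$ is a cusp and $(p,e)\neq(2,2)$, then $n\leq|U_2|$ or $2n\leq|U|$. The former holds when $\ell$ is tame.
\end{lemma}

\begin{proof}
If $\ell$ is tame, the elements $\sigma_P\sigma_{P'}^{-1}$ lie in $U_2$ by Lemma \ref{levels}. If $e_p\geq3$, then $2n\leq|U|$ by Remark \ref{count}. If $e_p=2$, then $e'>1$, so the involution of each $I_P$ lies in $U_2$ by (R2).
\end{proof}

\begin{proposition}\label{mtwo}
If $m\geq2$, then $n\leq g+m-1\leq(d-1)^2$. If moreover $R$ is a cusp and $(p,e)\neq(2,2)$, then $n\leq\frac23(g+m)$.
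\end{proposition}

\begin{proof}
Since $U$ preserves $\Omega_\ell$, it has an orbit other than $\{R\}$ of length at most $m-1$. By \eqref{hurwitz},
$$2g\geq 2(|U|-m+1)+|U_2|-1.$$
The claims follow from $n\leq|U|$ and Lemma \ref{cuspline}.
\end{proof}

\begin{proposition}\label{mone}
If $m=1$, then $n\leq(d-1)^2$. If moreover $R$ is a cusp, then $n\leq\max\{g,3d^{3/2}\}$.
\end{proposition}

\begin{proof}
Here $e=d$, and $I_P=G_P$ for each $P\in\Delta\cap\ell$.

\textbf{Case 1:} $g=0$. Take $\ell$ as the line at infinity, and a coordinate $z$ on $\cX$ with pole $R$. The affine coordinates $x,y$ are polynomials in $z$, and we may assume that $x$ is monic of degree $d$ and $\deg y<d$. The projections from the points of $\ell\setminus\cC$ are given by $x+by$ with $b\in K$.

A group of $d$ affine maps of the $z$-line is an extension of a translation group of order $e_p$ by a cyclic group of order $e'$. Hence $x+by$ is a Galois covering if and only if it differs by a constant from $F^{e'}$, where $F$ is monic of degree $e_p$, has non-zero derivative, and each of its non-constant monomials has as exponent a power of $p$ congruent to $1$ modulo $e'$.

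The only candidate we need to test is the monic polynomial $F_b$ with $\deg(x+by-F_b^{e'})<d-e_p$. The coefficients of $z^{e_p-k}$ in $F_b$ and of $z^{d-k}$ in $F_b^{e'}$ are polynomials of degree at most $k$ in $b$. Thus $\Delta\cap\ell$ is defined by equations of degree at most $d-1$ in $b$, together with an open condition. Since this set is finite and non-empty, some equation is non-trivial. So $n\leq d-1$.

\textbf{Case 2:} $g\geq1$ and $U$ is not an HKG group. By \eqref{nonhkg}, $n\leq|U|\leq2g$. If $R$ is a cusp, \eqref{nonhkg} and Lemma \ref{cuspline} give $2g\geq2n-1$, so $n\leq g$.

\textbf{Case 3:} $g\geq1$ and $U$ is an HKG group. By \eqref{hurwitz}, $2g=\sum_{k\geq2}(|U_k|-1)$, so $U_2\neq1$. With $i$ as in Lemma \ref{square},
\begin{equation}\label{utwo}
(i-1)(|U_2|-1)\leq2g,\qquad |U|\leq(i-1)^2|U_2|,\qquad i\leq d.
\end{equation}
Let $J=\langle G_P\mid P\in\Delta\cap\ell\rangle$. Then $J/U$ is cyclic of order $e'$ and acts on the rational curve $\cX/U$, whence $\Phi(J)=(e'-1)|U|$. As the groups $G_P$ intersect trivially,
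\begin{equation}\label{sumphi}
\sum_{P\in\Delta\cap\ell}\Phi(G_P)\leq\Phi(J)\leq(e'-1)(i-1)^2|U_2|.
\end{equation}
On the other hand, $\cX/G_P$ is rational, so the Hurwitz formula yields
\begin{equation}\label{phip}
\begin{split}
\Phi(G_P)&=d-e_p+\sum_{k\geq2}\big(|U_k|-|U_k\cap G_P|\big)\\
&\geq(e'-1)e_p+(i-1)\big(|U_2|-|U_2\cap G_P|\big).
\end{split}
\end{equation}
If $e'=1$, then $\Phi(G_P)=0$, so each $G_P$ contains $U_2$ and $n=1$. Let $e'>1$. Since $|U_2\cap G_P|\leq e_p$, we get $\Phi(G_P)\geq\min\{e'-1,i-1\}\,|U_2|$. Therefore
\begin{equation}\label{nid}
n\leq(i-1)\max\{i-1,e'-1\}\leq(i-1)(d-1)\leq(d-1)^2.
\end{equation}

Now let $R$ be a cusp. By \eqref{utwo} and \eqref{nid}, $n(|U_2|-1)\leq 2g(d-1)\leq d^3$. If $\ell$ is tame, then $n\leq|U_2|$ by Lemma \ref{cuspline}, so $n\leq d^{3/2}+1$. If $\ell$ is wild, at most $\min\{n,|U_2|-1\}\leq d^{3/2}$ of the groups $G_P$ meet $U_2$ non-trivially. For any other $G_P$, (R2) gives $e'<e_p$, so $e'<\sqrt d$, and \eqref{phip} gives $\Phi(G_P)\geq(i-1)|U_2|/2$. By \eqref{sumphi} there are at most $2(e'-1)(i-1)\leq2d^{3/2}$ such groups.
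\end{proof}

Better bounds hold when $\ell$ meets $\cC$ in more than one point of the plane. In part (ii) below, a large group $U\rtimes Z$ is reduced to the case of two short orbits, where $|Z|$ is at most about $\sqrt{|U|}$. This argument is adapted from the study of ordinary curves in \cite{Nakajima} and \cite[Section 3]{MS}.

\begin{proposition}\label{multi}
Let $g\geq2$ and $d\geq6$. Let $\ell$ be a ramified line with $n\geq2$, such that $\Omega_\ell$ contains no cusp and $|\varphi(\Omega_\ell)|\geq2$. Then the following hold.
\begin{itemize}
\item[\rm(i)] $e'n\leq\max\{m-2,\ g/(m-1)\}$.
\item[\rm(ii)] If $m=2$, then $n=2$.
\item[\rm(iii)] If $\cC$ is linearly normal, then $\varphi$ is not injective on $\Omega_\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
The finite group $H=\langle G_P\mid P\in\Delta\cap\ell\rangle$ preserves $\Omega_\ell$. Fix $R\in\Omega_\ell$, write its stabilizer as $H_R=U\rtimes Z$, and put $c=|Z|$ and $\bar U=U/U_2$. By Lemmas \ref{levels}(i) and \ref{wild}, $\bar U\neq1$. So $|\bar U|>c$ by (R2). We first prove that
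\begin{equation}\label{nc}
e'n\leq c.
\end{equation}
Choose $\tau\in H$ with $\varphi(\tau(R))\neq\varphi(R)$. Take $\ell$ as the line at infinity, and for $P\in\ell$ let $x_P$ be a linear form in the affine coordinates giving $\pi_P$. Let $\rho(P)$ be the value at $R$ of $(x_P\circ\tau)/x_P$. This is a fractional linear function of $P$, with a zero at $\varphi(\tau(R))$ and a pole at $\varphi(R)$, so it is injective. If $P\in\Delta$, then $\tau=\sigma\circ h$ with $\sigma\in G_P$ and $h\in H_R$. Thus $\rho(P)$ is the value at $R$ of $(x_P\circ h)/x_P$. As $v_R(x_P)=-e$ and $e'\mid c$, this is a $(c/e')$-th root of unity, and \eqref{nc} follows.

(i) We may assume $c\geq m-1$. Let $R'\in\Omega_\ell\setminus\{R\}$. Its stabilizer in $H_R$ has index at most $m-1$, so its image $M$ in $\bar U\rtimes Z$ has index at most $c$. Put $V=M\cap\bar U$ and $c_1=|M/V|$. If $V\neq\bar U$, then $|\bar U/V|>c_1$ by (R2), and $M$ has index $|\bar U/V|\,c/c_1>c$. Hence $V=\bar U$, and the stabilizer of $R'$ in $U$ has order greater than $c$. This holds for each $R'$, so \eqref{hurwitz} gives $2g\geq2(m-1)c$.

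(ii) Let $\Omega_\ell=\{R,R'\}$, so that $H_R=H_{R'}$. Since $e=d/2\geq3$, $\ell$ is tame by Lemma \ref{wild}. It suffices to show $c\leq2\sqrt g$, because then $n\leq2c/d<2\sqrt2$.

If $\cX/U$ is not rational, then either $\cX/H_R$ is not rational or $H_R$ has a third short orbit. The Hurwitz formula gives $|H_R|\leq4g$ in both cases, whence $c^2<4g$.

If $\cX/U$ is rational, $Z$ acts on it with mutually inverse characters at its two fixed points, so $\theta_{R'}=\theta_R^{-1}$. Let $\omega=\theta_R(z)$ for a generator $z$ of $Z$, and let $r=|\mathbb F_p(\omega)|>c$. The group $U$ has elements of level $1$ at each of $R$ and $R'$. By (R2), its composition factors as a $Z$-group include the two modules $\mathbb F_p(\omega)$ on which $z$ acts by $\omega$ and by $\omega^{-1}$. If they are not isomorphic, then $|U|\geq r^2>c^2$. If they are, then $\omega\mapsto\omega^{-1}$ defines a field automorphism of order $2$, so $c$ divides $\sqrt r+1$. Thus $c\leq1+\sqrt{|U|}$. Since $U$ fixes $R'$, \eqref{hurwitz} gives $|U|\leq g+1$. Hence $c\leq1+\sqrt{g+1}\leq2\sqrt g$.

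(iii) Suppose that $\varphi$ is injective on $\Omega_\ell$. The group $H$ acts on $\ell$ by projectivities. As $R$ is a non-singular branch tangent to $\ell$, $H_R$ fixes $A=\varphi(R)$ with multiplier $\theta_R$. For $P\in\Delta\cap\ell$, $G_P$ induces a group $\bar G_P$ of affine maps of $\ell\setminus\{P\}$, and $\varphi(\Omega_\ell)$ is an orbit of length $m\geq2$.

Let $\ell$ be tame. Then $I_P$ acts faithfully on $\ell$, so this is a short orbit of $\bar G_P$, and $m$ is a power of $p$. Take another $P'\in\Delta\cap\ell$. On $\ell$, $\sigma_P$ fixes only $A,P$ and $\sigma_{P'}$ fixes only $A,P'$. So $\sigma_P\sigma_{P'}^{-1}$ acts on $\ell$ with order $p$ and with $A$ as its only fixed point. Hence $m\equiv1\pmod p$, a contradiction.

Let $p=e=2$, so that $m\geq3$. Then $I_P$ is generated by an elation with axis $\ell$, and it is the kernel of $G_P\to\bar G_P$. So it is central in $G_P$. A non-trivial elation commutes with no non-trivial homology having the same center. Hence $G_P$ is a $2$-group, and $\bar G_P$ consists of $m$ translations. It permutes $\Delta\cap\ell$, so $n\geq m+1$. On the other hand, $Z$ acts semiregularly on $\ell$ outside $A$ and one further point. Since $m\geq3$, this forces $c\leq m-1$, contradicting \eqref{nc}.
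\end{proof}

\section{Outer Galois points of singular curves}

In this section $\cC$ is singular, as Theorem \ref{smooth} allows. We show that, unless $\cC$ is the Ballico--Hefez curve,
\begin{equation}\label{goal}
N\leq\tfrac12d(d-1)^3\ \text{ for all } d,\qquad N<\tfrac12d(d-1)\ \text{ for large } d.
\end{equation}
Here ``large'' means larger than an absolute constant, and all constants implied by the $O$-notation are absolute. The proof is divided as follows.
\begin{itemize}
\item If $\cC$ has a cusp or is strange, all outer Galois points lie on ramified lines through a single point. We count them along this pencil in Theorem \ref{thmcusp}.
\item Otherwise, we may assume that the ramified lines are singular points of $\cC^*$; the Ballico--Hefez curve appears as the exception to this in Lemma \ref{exception}. The genus formula for $\cC^*$ then bounds the number of ramified lines, and Theorem \ref{thmimm} follows.
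\end{itemize}

\begin{theorem}\label{thmcusp}
If $\cC$ has a cusp or is strange, then \eqref{goal} holds.
\end{theorem}

\begin{proof}
For the first inequality it suffices to prove $N\leq2(d-1)^2+5d$.

Suppose first that there is a cusp $R$ such that the projection from $A=\varphi(R)$ is separable. Put $n_T=|\Delta\cap T_R|$ and $\Delta_0=\Delta\setminus T_R$. Since $j_2\geq3$, Propositions \ref{mtwo} and \ref{mone} give $n_T\leq(d-1)^2$, and also
\begin{equation}\label{nT}
n_T\leq\tfrac23(g+d)\ \text{ if } j_2<d,\qquad n_T\leq\max\{g,3d^{3/2}\}\ \text{ if } j_2=d.
\end{equation}
So we may assume $\Delta_0\neq\emptyset$. Any line joining $A$ to a point of $\Delta_0$ is ramified, with $e=j_1$ and $m\geq2$.

\textbf{Case 1:} $p\mid j_1$. By Lemma \ref{levels}(i) and (R1), $n_T\leq1$ unless $T_R$ is wild. Let $U$ be the Sylow $p$-subgroup of $\langle I_P\mid P\in\Delta\rangle$. All but at most one of the groups $I_P$ meet $U$ non-trivially, so $N\leq|U|$. If $U$ is not an HKG group, then $N\leq2g$ by \eqref{nonhkg}.

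If $U$ is an HKG group, then $\cX$ has $p$-rank zero. Suppose that two wild lines pass through $A$. The quotient of their equations has divisor $pE$ for some divisor $E$, and $E$ must be principal. So this quotient is a $p$-th power, against the separability of $\pi_A$. Hence $\Delta_0$ lies on a single line $\ell$ through $A$, and $n_T\leq1$. The $p$-group attached to $\Delta_0$ in Remark \ref{count} is semiregular on $\Omega_\ell\setminus\{R\}$. Thus $|\Delta_0|\leq m-1$ and $N\leq d/2$.

Finally, for $P\in\Delta_0$, an element of order $p$ in $I_P$ cannot be an elation with center $P$, since it would preserve the line $T_R$, which misses $P$. So $\cC$ is not linearly normal. By Theorem \ref{castelnuovo}, $N\leq\max\{2g,d/2\}\leq(d-2)^2/2$.

\textbf{Case 2:} $p\nmid j_1$. By (R1), the two levels in Lemma \ref{levels}(ii) cannot both occur. Hence either $\Delta_0$ lies on a line through $A$, or each line through $A$ contains at most one point of $\Delta_0$.

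In the latter case $|\Delta_0|\leq5d$. Indeed, let $\mu$ be the multiplicity of $A$. By \eqref{genus}, the different of $\pi_A$ has degree
$$2g-2+2(d-\mu)\leq(d-\mu)(d+\mu-1).$$
At most $\mu$ lines are tangent to a branch at $A$. Any other ramified line through $A$ contributes at least $(d-\mu)/2$ to this different. So $|\Delta_0|\leq\mu+2(d+\mu-1)$.

In the former case Proposition \ref{mtwo} applies. In both cases we obtain $N\leq2(d-1)^2+5d$ and $|\Delta_0|\leq\frac23g+5d$. If $\cC$ is not linearly normal, \eqref{nT} and Theorem \ref{castelnuovo} give
$$N\leq\tfrac53g+O(d^{3/2})\leq\tfrac5{12}d^2+O(d^{3/2}).$$

Let $\cC$ be linearly normal. For $P\in\Delta_0$, $\sigma_P$ is a homology with axis $T_R$. If $P,P'\in\Delta_0$ are distinct and collinear with $A$, the $p$-element $\sigma_P\sigma_{P'}^{-1}$ fixes $T_R$ pointwise and preserves the line $PP'$. So it is an elation with center $A$, and hence an automorphism of the covering $\pi_A$. There are fewer than $d$ of these, so $|\Delta_0|\leq5d$ in any case. If $j_2=d$, the $G_P$-orbit of $R$ consists of $d/j_1$ cusps with orders $(j_1,d)$. By Remark \ref{branches} they contribute at least $d^2(j_1-1)/j_1\geq d^2/2$ to \eqref{genus}, whence $g\leq d^2/4$. Thus, for any $j_2$, \eqref{nT} gives $N\leq d^2/3+O(d^{3/2})$.

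\textbf{Case 3:} no cusp as above exists. Then $\pi_A$ is inseparable for some point $A$, and every cusp lies over $A$. Let $P\in\Delta$, so that $P\neq A$, and let $\ell=PA$. All ramification points of $\pi_P$ lie in $\Omega_\ell$. Since $B>d$, the line $\ell$ is wild and the different exponents exceed $e$. If some $R\in\Omega_\ell$ did not lie over $A$, both $P$ and $A$ would be exceptional in Lemma \ref{wild}. Hence $\Omega_\ell=\varphi^{-1}(A)$. This determines $D_\ell$, so $\ell$ does not depend on $P$, and $N=n_\ell$. If $m\geq2$, then $N\leq g+m-1<d(d-1)/2$. If $m=1$, the result follows from Lemma \ref{wild} and Proposition \ref{mone}.
\end{proof}

From now on $\cC$ is not strange and has no cusp. Let $\nu$ be the degree of the Gauss map $\gamma:\cX\to\cC^*$, and $q$ its inseparable degree. For $P\notin\cC$, the different of $\pi_P$ is the pull-back under $\gamma$ of the line dual to $P$. Hence $\cC^*$ has degree $B/\nu$, and $q$ divides every different exponent. In particular, $e\equiv1\pmod q$ for every tame line.

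For a ramified line $\ell$ and $P\in\ell\setminus\cC$, let $w(P,\ell)$ be the degree of the part of the different of $\pi_P$ supported on $\Omega_\ell=\gamma^{-1}(\ell)$. Then
\begin{equation}\label{weights}
\sum_{\ell\ni P}w(P,\ell)=B\qquad\text{for each }P\in\Delta.
\end{equation}
Here and below, sums run over ramified lines. Put
$$w_\ell=d-m\ \text{ if $\ell$ is tame},\qquad w_\ell=d\ \text{ if $\ell$ is wild}.$$
By Lemma \ref{wild}, $w(P,\ell)=w_\ell$, except that it may be larger for one point $P$ on a wild line. So $\ell$ is a point of $\cC^*$ of multiplicity $w_\ell/\nu$. Define $r_\ell\geq1$ by
$$r_\ell w_\ell=\max\{w(P,\ell)\mid P\in\Delta\cap\ell\}.$$
If $P$ attains the maximum, its different exponents are constant on $\Omega_\ell$. So its dual line meets each branch of $\cC^*$ at $\ell$ with $r_\ell$ times the multiplicity of the branch. Applying Remark \ref{branches} and the genus formula to $\cC^*$, we get
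\begin{equation}\label{dual}
\sum_\ell\lfloor r_\ell\rfloor\,w_\ell(w_\ell-\nu)\leq B^2.
\end{equation}

\begin{lemma}\label{exception}
If $N\geq2$ and $\cC$ is not the Ballico--Hefez curve, then $w_\ell\geq2\nu$ for every ramified line $\ell$.
\end{lemma}

\begin{proof}
Otherwise $w_\ell=\nu$ for some $\ell$. Let $g\geq2$. Then $\nu=q$ by Theorem \ref{kaji}, while $w_\ell\geq mq$. So $m=1$ and $\nu\geq d-1$. Let $s+2=B/\nu$ be the degree of $\cC^*$. Since $\cC^*$ has genus $g$, we have $s\geq1$ and
$$s(s+1)\geq2g=(s+2)\nu-2d+2\geq s(d-1).$$
Thus $s\geq d-2$ and $2g\geq(d-1)(d-2)$, which is impossible as $\cC$ is singular.

So $g\leq1$. As $\nu\geq d/2>1$, biduality gives $q>1$, and every tame line has $e\geq3$. Hence every ramified line satisfies $2d/3\leq w_\ell\leq d$, and therefore $w_\ell=\nu$. Also, $\deg\cC^*=B/\nu\leq3$, with equality only if $g=1$ and $\nu=2d/3$.

If $g=1$, then $\cC^*$ is a non-singular cubic by Theorem \ref{kaji}, and all ramified lines are tame with $e=3$. An element of $G_P$ which is not a translation has a fixed point, so it has order $3$. As the automorphism group of a pointed elliptic curve has order dividing $24$, the translations in $G_P$ form a subgroup $E_P$ of index $3$. For a ramified line $\ell$ through $P$, the set $\Omega_\ell$ is both an $E_P$-orbit and a fiber of $\gamma$. Since $\gamma$ is an isogeny for suitable origins, $E_P$ is the group of points of its kernel. So all groups $G_P$ share a subgroup of order $d/3>1$, against $N\geq2$.

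If $g=0$, then $\cC^*$ is a conic and $\nu=d-1$. All ramified lines are tame with $m=1$, and each $P\in\Delta$ lies on exactly two of them. As $N\geq2$, there are at least three. Three points of a conic are not collinear, so we may take these lines as coordinate lines, and then $\varphi(s:t)=(s^d:(s+t)^d:t^d)$. The separable part of $\gamma$ is a covering of rational curves with three totally ramified points, so it has degree $1$. Thus $d-1=q$, and $\cC$ is the Ballico--Hefez curve.
\end{proof}

\begin{theorem}\label{thmimm}
If $\cC$ has no cusp, is not strange, and is not the Ballico--Hefez curve, then \eqref{goal} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{exception}, we may assume that $w_\ell-\nu\geq w_\ell/2\geq d/4$ for every ramified line. Summing \eqref{weights} over $\Delta$ gives
\begin{equation}\label{double}
NB=\sum_\ell(n_\ell-1+r_\ell)\,w_\ell.
\end{equation}

We have $n_\ell-1+r_\ell\leq(d-1)^2$. For $r_\ell=1$ this follows from Propositions \ref{mtwo} and \ref{mone}. For $r_\ell>1$ the line is wild, so $r_\ell\leq B/d\leq d-1$, while $n_\ell\leq g+d/2-1$ by Lemma \ref{wild} and Proposition \ref{mtwo}. Moreover $w_\ell-\nu\geq2$, unless $d=4$ and $\ell$ is tame with $m=2$; in that case $n_\ell\leq g+1\leq3$. So in all cases
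$$n_\ell-1+r_\ell\leq\tfrac12(d-1)^2(w_\ell-\nu).$$
By \eqref{dual} and \eqref{double}, $N\leq\frac12(d-1)^2B\leq\frac12d(d-1)^3$. This is the first inequality in \eqref{goal}.

Now let $d$ be large. Put $W=\sum_\ell r_\ell w_\ell$. Since $r_\ell\leq2\lfloor r_\ell\rfloor$, \eqref{dual} gives $W\leq8B^2/d$. For at least $n_\ell-1$ points $P\in\Delta\cap\ell$, the lines other than $\ell$ contribute at least $B-d\geq B/3$ to \eqref{weights}. Each of these lines meets $\ell$ only once, so $(n_\ell-1)B/3\leq W$. Altogether,
\begin{equation}\label{rough}
W\leq\frac{8B^2}{d},\qquad n_\ell\leq\frac{25B}{d},\qquad NB\leq W+\sum_\ell n_\ell w_\ell.
\end{equation}
If $g\leq1$, then $B\leq2d$ and $N=O(1)$. So let $g\geq2$; then $\nu=q$.

Call a tame line with $m=1$ \emph{total}, and let $L$ be the number of total lines. Each of them is a unibranch point of $\cC^*$ of multiplicity $h=(d-1)/q\geq2$. If $L>0$, the Hurwitz formula for a general projection of $\cC^*$ gives
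\begin{equation}\label{total}
L(h-1)\leq2g-2+2B/q\leq3B,
\end{equation}
where $h-1$ may be replaced by $h$ if $p\mid h$.

\textbf{Case 1:} $L>0$ and $q>\sqrt d$. Then $d\equiv1\pmod q$, so every ramified line is tame, with $e\equiv m\equiv1\pmod q$. As $em<q^2$, it is total. Each $P\in\Delta$ lies on $s=B/(d-1)\geq3$ total lines, so $Ns(s-1)\leq L(L-1)$. Also,
$$2g-2+2B/q\leq(s-2)d+2s\sqrt d\leq(s-1)(d+3\sqrt d).$$
If $h\geq3$ or $p=2$, \eqref{total} yields $N\leq L^2/(s-1)^2\leq(d+3\sqrt d)^2/4$, as required.

Let $h=2$ and $p$ be odd, so that $d=2q+1$. Suppose that $n_\ell\geq2$ for some $\ell$, and let $U$ be the corresponding group of Remark \ref{count}. By Lemma \ref{levels}(i) and (R2), $Q=|U/U_2|$ satisfies $Q>1$ and $Q\equiv1\pmod d$. Write $Q=q^ab$ with $1\leq b<q$ and $b$ a power of $p$. Then $(-1)^ab\equiv2^a\pmod d$. For $a\leq2$ this congruence is an equality, which forces $Q=1$ since $b$ is odd. Hence $Q\geq q^3>d^2$. This contradicts Lemma \ref{square} if $U_2\neq1$. If $U_2=1$, then $U$ is not an HKG group as $g>0$, and it contradicts \eqref{nonhkg}. So $n_\ell=1$ for all ramified lines, and $N=L/s\leq3(d-1)$.

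\textbf{Case 2:} $L=0$ or $q\leq\sqrt d$. We estimate $\sum n_\ell w_\ell$ by means of \eqref{rough}. Three kinds of lines contribute little.
\begin{itemize}
\item The lines with $n_\ell\leq2$ contribute at most $2W=O(dB)$. By Lemma \ref{wild}, they include all wild lines with $e>2$.
\item By \eqref{total}, there are $O(B/\sqrt d)$ total lines. They contribute $O(d^{3/2}B)$.
\item Suppose that every fiber of $\varphi$ on $\Omega_\ell$ has at least two points. By Remark \ref{branches}, the branches in $\Omega_\ell$ contribute at least $em=d$ to \eqref{genus}. The sets $\Omega_\ell$ are disjoint, so there are fewer than $d$ such lines. They contribute $O(dB)$.
\end{itemize}
Any remaining line has $n_\ell\geq3$, $m\geq2$, and a fiber of $\varphi$ on $\Omega_\ell$ with one point. So Proposition \ref{multi} applies to it. If $\cC$ is linearly normal, $G_P$ permutes these fibers transitively for $P\in\Delta\cap\ell$, and $\varphi$ is injective on $\Omega_\ell$. By Proposition \ref{multi}(iii) no line remains, and $N=O(d^{3/2})$.

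If $\cC$ is not linearly normal, then $g\leq d^2/4$ and $B\leq d^2/2$. By Proposition \ref{multi}(i) and (ii), a remaining line satisfies $m\geq3$ and $e'n_\ell\leq d^2/(4(m-1))$. Either it is tame and $q\leq e-1$, or $p=e=2$ and $q\leq2$. In both cases $e'(w_\ell-\nu)\geq e(e-1)(m-1)$. Hence
$$\frac{n_\ell}{w_\ell-\nu}\leq\frac14\cdot\frac{e}{e-1}\cdot\frac{m^2}{(m-1)^2}\leq\frac35,$$
where the last inequality holds as soon as $e\geq16$ or $m\geq12$. By \eqref{dual}, the remaining lines contribute at most $\frac35B^2$. Therefore
$$N\leq\tfrac35B+O(d^{3/2})\leq\tfrac3{10}d^2+O(d^{3/2}),$$
which completes the proof.
\end{proof}

The right hand side of \eqref{first} equals $(d-1)^2(d^2-3d+3)$, which exceeds $\frac12d(d-1)^3$ for $d\geq4$. The Ballico--Hefez curve has exactly $d(d-1)/2$ outer Galois points \cite{FBH}. Hence Theorems \ref{smooth}, \ref{thmcusp} and \ref{thmimm} yield our main result.

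\begin{corollary}\label{main}
Let $\cC$ be an irreducible plane curve of degree $d\geq4$ over an algebraically closed field of characteristic $p>0$, with finitely many outer Galois points.
\begin{itemize}
\item[\rm(i)] $\delta'(\cC)\leq(d-1)^4-(d-1)^3+(d-1)^2$. Equality holds if and only if $d-1$ is a power of $p$ and $\cC$ is the Hermitian curve.
\item[\rm(ii)] There is a constant $d_0$, independent of $p$ and $\cC$, such that if $d\geq d_0$ and $\cC$ is not the Hermitian curve, then $\delta'(\cC)\leq d(d-1)/2$. Equality holds if and only if $d-1$ is a power of $p$ and $\cC$ is the Ballico--Hefez curve.
\end{itemize}
\end{corollary}

\end{document}
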